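# Higher topological Hochschild homology of number rings with integral coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dundas, Lindenstrauss and Richter computed the ring $\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})$. We compute $\mathrm{THH}^{[n]}_*(A)$, with its ring structure, for every $n\ge2$ and every ring of integers $A$ in a number field. For $n\ge3$ we determine the $E_\infty$-algebra $\mathrm{THH}^{[n]}(A)$ itself: it is an explicit commutative dg algebra built from the different. We also treat the quotients $A/\mathfrak p^k$ with unreduced coefficients, and we compute the integral topological André–Quillen homology of $A$ and of $\mathbb Z/p^k$.

## 1. Introduction

For a commutative ring $R$ let $\mathrm{THH}^{[n]}(R)=S^n\otimes HR$. This is an augmented $E_\infty$-$R$-algebra, and $\mathrm{THH}^{[n+1]}(R)=B\,\mathrm{THH}^{[n]}(R)$, where $BX=R\otimes_XR$ is the bar construction. Throughout, $A$ is the ring of integers of a number field and $\mathfrak D\subset A$ is its different.

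### Previous results

* For $n=1$, the groups are due to Bökstedt [Bö] for $\mathbb Z$ and to Lindenstrauss–Madsen [LM] for all $A$. Krause–Nikolaus [KN] reproved this by descent from $\mathbb S[z]$.
* For $n=2$, Dundas–Lindenstrauss–Richter [DLR2, Theorem 2.1] proved
$$\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})\cong\mathbb Z_{(p)}[x_1,x_2,\dots]/(p^kx_k,\ x_k^p-px_{k+1}),\qquad |x_k|=2p^k.\tag{1.1}$$
Klang [Kl] also obtained the additive structure. Antieau [An, §5] suggests applying the descent of [KN] to higher THH of $p$-adic number rings, and recovers (1.1) in this way.
* For general $n$, the known computations have coefficients in a residue field. See [DLR1] for $A$ and [B+] for $\mathbb Z/p^k$.
* For the stabilization $n\to\infty$, Barlasov [Ba] treats topological André–Quillen homology of $\mathbb Z$ and $\mathbb Z/p^k$ with $\mathbb F_p$-coefficients. He leaves the integral groups open.

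To our knowledge, $\mathrm{THH}^{[n]}_*(A)$ had not been determined for any $n\ge3$, even for $A=\mathbb Z$.

### New results

Let $\Gamma_A(y)$ be the divided power algebra on a class of degree 2. Define a commutative dg algebra (cdga)
$$\mathcal E=\Gamma_A(y)\otimes_A(A\oplus\mathfrak D\,b),\qquad |b|=3,\qquad d(\lambda b)=\lambda y\quad(\lambda\in\mathfrak D).$$

**Theorem A.**

1. *There is an isomorphism of graded $A$-algebras $\mathrm{THH}^{[2]}_*(A)\cong H_*\mathcal E=\Gamma_A(y)/(\mathfrak Dy)$. Thus $\mathrm{THH}^{[2]}_{2j}(A)\cong A/j\mathfrak D$, and the odd groups vanish.*
2. *For every $n\ge3$ there is an equivalence of augmented $E_\infty$-$A$-algebras*
$$\mathrm{THH}^{[n]}(A)\simeq B^{n-2}\mathcal E .$$
3. *As a ring, $\mathrm{THH}^{[3]}_*(\mathbb Z)$ is the quotient of the Pontryagin ring $H_*(K(\mathbb Z,3);\mathbb Z)$ by the ideal generated by the fundamental class.*

Formula (1.1) is the $p$-localization of part 1 for $A=\mathbb Z$, with $x_k$ a unit multiple of $\gamma_{p^k}(y)$. Part 1 follows quickly from [KN]. The main result is part 2, which we now make explicit.

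Fix a prime $\mathfrak p$ of $A$ above $p$. Let $O$ be the completion at $\mathfrak p$, with uniformizer $\pi$, valuation $v$, residue field $\kappa$ and ramification index $e=v(p)$. Let $\delta$ generate $\mathfrak DO$. Then $v(\delta)\ge e-1$, with equality if and only if $p\nmid e$ [Se, III §6].

We write $O\langle x_1,x_2,\dots\rangle$ for the tensor product of exterior algebras on the odd variables and divided power algebras on the even ones. All variables have positive degree. Differentials satisfy $d\gamma_j(x)=(dx)\gamma_{j-1}(x)$, and they vanish on a variable unless we say otherwise. For $\lambda\in O$, Cartan's *elementary complex* is
$$E_m(\lambda)=O\langle a,b\mid db=\lambda a\rangle,\qquad |a|=m.$$
For $p=2$ and $m$ even we also need
$$G_m(\lambda)=O\langle a,b,c,\psi\mid db=\lambda a,\ dc=\lambda^2\gamma_2(a),\ d\psi=2c-\lambda ab\rangle,\qquad |a|=m.$$

Let $m^+$ be the even one of $m$ and $m+1$. Define an additive operation on multisets of positive integers by
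$$\mathsf D\{m\}=\{m+1\}\cup\{m^+p^k+1:k\ge1\}.$$
Put $U_n=\mathsf D^{n-2}\{2p\}$. Let $V_n$ be $\mathsf D^{n-2}\{2\}$ with its smallest element $n$ removed.

**Theorem B.** *For $n\ge3$, the augmented $E_\infty$-$O$-algebra $O\otimes_A\mathrm{THH}^{[n]}(A)$ is equivalent to the following cdga.*

1. *If $e=1$, it is $\bigotimes_{m\in U_n}E_m(p)$.*
2. *If $e>1$, it is $E_n(\delta)\otimes\bigotimes_{m\in V_n}E_m(p)$, except in the next case.*
3. *If $p=2$, $e>1$ is odd and $n$ is even, it is the cdga in 2 with one factor $E_n(\delta)\otimes E_{2n+1}(2)$ replaced by $G_n(\delta)$.*

Proposition 7.1 turns this into a product formula for the number of cyclic summands of each length in each degree.

Write $R[K(\mathbb Z,n)]=HR\wedge K(\mathbb Z,n)_+$.

**Theorem C.** *Let $k\ge2$ and $R=A/\mathfrak p^k$. Let $\delta_k$ generate the ideal $(\delta,k\pi^{k-1})$ of $O$. For $n\ge3$ there is an equivalence of augmented $E_\infty$-$R$-algebras*
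$$\mathrm{THH}^{[n]}(R)\simeq B^{n-2}E_2(\delta_k)\otimes_OR[K(\mathbb Z,n+1)].$$
*In particular,*
$$\mathrm{THH}^{[n]}(\mathbb Z/p^k)\simeq\mathrm{THH}^{[n]}(\mathbb Z)\otimes_{\mathbb Z}(\mathbb Z/p^k)[K(\mathbb Z,n+1)].$$
*The last formula also holds for $n=2$ as an equivalence of $\mathbb Z/p^k$-modules.*

Let $\mathrm{TAQ}_i(R)$ be the $i$-th homotopy group of the $E_\infty$-cotangent complex $L_{R/\mathbb S}$. Call a sequence of integers $(h_1,\epsilon_1;\dots;h_r,\epsilon_r)$, with $r\ge1$ and $\epsilon_j\in\{0,1\}$, *admissible* if
$$h_1\ge1+\epsilon_1,\qquad h_{j+1}\ge ph_j+\epsilon_{j+1}.$$
Its *degree* is $\sum_j\bigl(2(p-1)h_j+\epsilon_j\bigr)$.

**Corollary D.** *For $i>0$ the group $\mathrm{TAQ}_i(A)$ is finite, and its $\mathfrak p$-primary part is a free $O/p$-module. If $e>1$, the rank is the number of admissible sequences of degree $i$. If $e=1$, it is the number of those with $h_1=1$. Moreover, for $k\ge2$,*
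$$\mathrm{TAQ}_i(\mathbb Z/p^k)\cong\mathrm{TAQ}_i(\mathbb Z;\mathbb Z/p^k)\oplus H_{i-1}(H\mathbb Z;\mathbb Z/p^k).$$

Our equivalences depend on choices, and we do not claim that they are natural in $A$.

### Method

Descent from $\mathbb S[z]$ presents the local form of $\mathrm{THH}^{[3]}(A)$ as the cofibre of an $E_\infty$-map $O\oplus O[3]\to O[K(\mathbb Z,3)]$. The difficulty is that such a map need not be determined by its effect on homotopy groups. In the unramified case we remove the ambiguity by an automorphism of the target. In the ramified case we prove that the different annihilates it (Lemma 4.1).

The rest is algebra. It uses Tate's method of adjoining variables [Ta] and follows the pattern of Cartan's computation of $H_*K(\mathbb Z,n)$ [Ca].

## 2. Augmented algebras

Let $\mathcal C_R$ be the $\infty$-category of connective augmented $E_\infty$-algebras over a commutative ring $R$. It is pointed by $R$, and its coproduct is $\otimes_R$. The cofibre of $X\to Y$ is $Y\otimes_XR$, and the suspension is $B$. So $B$ commutes with tensor products, cofibres and base change. We have $\mathrm{THH}^{[n]}(R)=B^n(R\otimes_{\mathbb S}R)$.

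Write $\bar X$ for the augmentation ideal. We use three standard facts.

* **(F1)** If $\bar X$ is $m$-connective, then $\overline{BX}$ is $(m+1)$-connective. For $m\ge1$, naturally $\pi_{m+1}BX\cong\pi_mX$. For $m=0$, $\pi_1BX\cong J/J^2$ with $J=\pi_0\bar X$. This follows from the bar spectral sequence.
* **(F2)** If a map $X\to X'$ in $\mathcal C_R$ is the projection onto a direct factor of the ring $X$, then $BX\simeq BX'$.
* **(F3)** An augmented nonnegatively graded cdga defines an object of $\mathcal C_R$. If $X'$ is obtained from a cdga $X$ by successively adjoining variables, it is semifree over $X$. The ordinary tensor product $X'\otimes_XX''$ then computes the pushout in $\mathcal C_R$.

Put $\cot X=R\otimes_XL_{X/R}$. The functor $\cot$ is left adjoint to the trivial square-zero extension functor. If $\bar X$ is $m$-connective with $m\ge1$, then by [HA, Theorem 7.4.3.1]
$$\pi_j\bar X\xrightarrow{\ \cong\ }\pi_j\cot X\qquad\text{for }j<2m.\tag{2.1}$$
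Let $\Lambda_m=R\oplus R[m]$ be the trivial square-zero extension.

**Lemma 2.1.** *If $\bar X$ is $m$-connective and $m\ge1$, then $\pi_m\colon[X,\Lambda_m]\to\operatorname{Hom}_R(\pi_mX,R)$ is bijective. In particular, if $\bar X\simeq R[m]$ as a module, then $X\simeq\Lambda_m$.*

*Proof.* We have $[X,\Lambda_m]=[\cot X,R[m]]$. Now apply (2.1). ∎

The second assertion is [DLR1, Proposition 2.1].

## 3. Bar constructions of elementary complexes

We work over $O$. The algebras $O\langle x_1,x_2,\dots\rangle$ are torsion-free, and they contain $\gamma_j(u)=u^j/j!$ for every element $u$ of positive even degree. We may therefore change variables by adding to each variable an element of the same degree in the earlier variables.

Let $x$ have degree $m$. For $m$ odd, put $Y(x)=O\langle x,s_0\mid ds_0=x\rangle$. For $m$ even, put $x_0=x$ and $x_k=\gamma_p(x_{k-1})$, and let
$$Y(x)=O\langle x,s_0,s_1,\varphi_1,s_2,\varphi_2,\dots\rangle,\qquad ds_k=x_k,\qquad d\varphi_k=ps_k-\gamma_{p-1}(x_{k-1})s_{k-1}.$$
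Here $d^2=0$ because $\gamma_{p-1}(x_{k-1})x_{k-1}=px_k$.

**Lemma 3.1.** *$Y(x)$ is acyclic, that is, $Y(x)\to O$ is a quasi-isomorphism.*

*Proof.* For $m$ odd this is immediate. For $m$ even, $\kappa\langle x\rangle=\bigotimes_{k\ge0}\kappa[x_k]/(x_k^p)$. Hence $\kappa\otimes Y(x)$ is the tensor product over $k\ge0$ of the complexes
$$\kappa[x_k]/(x_k^p)\,\bigl\langle s_k,\varphi_{k+1}\bigm| ds_k=x_k,\ d\varphi_{k+1}=-\gamma_{p-1}(x_k)s_k\bigr\rangle .$$
Each is the periodic resolution of $\kappa$ over $\kappa[x_k]/(x_k^p)$. Since $Y(x)$ is degreewise finite free, Nakayama's lemma finishes the proof. ∎

By (F3) we obtain
$$B\,O\langle x\rangle\simeq O\langle s_0\rangle\otimes N_m .\tag{3.1}$$
Here $N_m=O$ for $m$ odd, and for $m$ even
$$N_m=\bigotimes_{k\ge1}O\langle s_k,\varphi_k\mid d\varphi_k=ps_k\rangle=\bigotimes_{k\ge1}E_{mp^k+1}(p).$$

Give $x$ weight 1, and give $s_k$ and $\varphi_k$ weight $p^k$. The differential of $Y(x)$ preserves weight. For $\lambda\in O$, let $[\lambda]$ be multiplication by $\lambda^w$ in weight $w$. This is an endomorphism of $O\langle x\rangle$ and of $Y(x)$. So under (3.1) the map $B[\lambda]$ is again $[\lambda]$.

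Let $C_m(\lambda)$ be the cofibre of $[\lambda]\colon O\langle x\rangle\to O\langle x\rangle$, computed using $Y(x)$. For $m$ odd it is $E_m(\lambda)$, and therefore
$$BE_m(\lambda)\simeq C_{m+1}(\lambda)\qquad(m\text{ odd}).\tag{3.2}$$
For $m$ even, $C_m(\lambda)$ has the variables of $Y(x)$, with
$$ds_k=\lambda^{p^k}x_k,\qquad d\varphi_k=ps_k-\lambda^{(p-1)p^{k-1}}\gamma_{p-1}(x_{k-1})s_{k-1}.$$

**Proposition 3.2.**

1. *If $m$ is even, or if $p\mid\lambda^{p-1}$, then $BE_m(\lambda)\simeq E_{m+1}(\lambda)\otimes N_{m^+}$.*
2. *If $p=2$, $2\mid\lambda^2$ and $m$ is odd, then $BE_m(\lambda)\simeq G_{m+1}(\lambda)\otimes N_{2m+2}$.*
3. *If $p=2$, $2\mid\lambda^2$ and $m$ is even, then $BG_m(\lambda)\simeq B\bigl(E_m(\lambda)\otimes E_{2m+1}(2)\bigr)$.*

*Proof.* *Parts 1 and 2 for $m$ odd.* We use (3.2). Whenever $p$ divides $\lambda^{(p-1)p^{k-1}}$, we may replace the variable $s_k$ of $C_{m+1}(\lambda)$ by
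$$s_k'=s_k-p^{-1}\lambda^{(p-1)p^{k-1}}\gamma_{p-1}(x_{k-1})s_{k-1}.$$
Then $d\varphi_k=ps_k'$, and hence $ds_k'=0$. In part 1, do this for all $k\ge1$; the remaining variables $x,s_0$ form $E_{m+1}(\lambda)$. In part 2, do it for all $k\ge2$; the remaining variables $x,s_0,s_1,\varphi_1$ form $G_{m+1}(\lambda)$.

*Part 1 for $m$ even.* With $b'=b-\lambda s_0$ we have
$$E_m(\lambda)\otimes_{O\langle a\rangle}Y(a)=Y(a)\otimes O\langle b'\rangle.$$
Adjoining $r$ with $dr=-b'$ makes this acyclic. Tensoring over $E_m(\lambda)$ with $O$ then gives $O\langle s_0,r\mid dr=\lambda s_0\rangle\otimes N_m$.

*Part 3.* In $G_m(\lambda)\otimes_{O\langle a\rangle}Y(a)$ use the variables
$$b'=b-\lambda s_0,\qquad c'=c-\lambda^2s_1,\qquad\psi'=\psi-\lambda^2\varphi_1+\lambda s_0b .$$
They satisfy $db'=dc'=0$ and $d\psi'=2c'$. Adjoin $r,r'$ with $dr=-b'$ and $dr'=-c'$, and put $y=\psi'+2r'$. The result is
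$$Y(a)\otimes O\langle b',r\mid dr=-b'\rangle\otimes O\langle c',r'\mid dr'=-c'\rangle\otimes O\langle y\rangle .$$
The first three factors are acyclic. So tensoring over $O\langle y\rangle$ with $Y(y)$ gives an acyclic cdga, obtained from $G_m(\lambda)$ by adjoining variables.

Now tensor over $G_m(\lambda)$ with $O$. Then $dr=\lambda s_0$, $dr'=\lambda^2s_1$ and $d\varphi_1=2s_1$. The variable $r''=r'-(\lambda^2/2)\varphi_1$ is a cycle, and $y=2r''$. Hence
$$BG_m(\lambda)\simeq E_{m+1}(\lambda)\otimes N_m\otimes C_{2m+2}(2).$$
By part 1 and (3.2), this is $BE_m(\lambda)\otimes BE_{2m+1}(2)$. ∎

In particular, for every multiset $S$,
$$B\bigotimes_{m\in S}E_m(p)\simeq\bigotimes_{m\in\mathsf DS}E_m(p).\tag{3.3}$$

## 4. A rigidity lemma

In $\mathcal C_O$ put $K_n=B^{n-1}\Lambda_1$. Write $[\lambda]\colon K_n\to K_n$ for $B^{n-1}$ of the endomorphism of $\Lambda_1$ that is $\lambda$ on $\pi_1$. By (3.1),
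$$K_2\simeq O\langle y\rangle,\qquad K_3\simeq\Lambda_3\otimes N_2,\tag{4.1}$$
and on these models $[\lambda]$ is multiplication by $\lambda^w$ in weight $w$.

The functor $M\mapsto O\otimes\Sigma^\infty_+\Omega^\infty M$, from connective spectra to $\mathcal C_O$, has the right adjoint
$$sl_1X=\tau_{\ge0}\operatorname{fib}(gl_1X\to gl_1O);$$
see [ABGHR]. It therefore preserves suspensions. By Lemma 2.1 it takes $\Sigma H\mathbb Z$ to $\Lambda_1$, and it takes multiplication by $p$ to $[p]$. Thus $K_n\simeq O[K(\mathbb Z,n)]$, and
$$[K_n,X]=[\Sigma^nH\mathbb Z,\,sl_1X]\tag{4.2}$$
is an abelian group on which precomposition with $[p]$ is multiplication by $p$.

We use Cartan's theorem that, for $i>0$, the group $\pi_i(H\mathbb Z\wedge H\mathbb Z)_{(p)}$ is a finite sum of copies of $\mathbb Z/p$ [Ca]. It also follows from (3.1) and (3.3), by computing $\pi_*K_n$ over $\mathbb Z_p$ in the stable range.

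**Lemma 4.1.** *Let $g,g'\colon K_n\to K_n$ be maps in $\mathcal C_O$ that agree on $\pi_n$. Then:*

1. *$g\circ[p]\simeq g'\circ[p]$;*
2. *$[\lambda]\circ g\simeq[\lambda]\circ g'$ for every $\lambda\in O$ with $p\mid\lambda^2$.*

*Proof.* *Step 1: $M=sl_1K_n$ is an $H\mathbb Z$-module, and $[\lambda]$ acts on it by a module map.*

Augment the polynomial ring $O[z]$ by $z\mapsto0$. Then $B\,O[z]\simeq\Lambda_1$, and $z\mapsto\lambda z$ induces $[\lambda]$. So $K_n=B^nO[z]$ is the realization of the simplicial commutative ring
$$\bigoplus_{w\ge0}\operatorname{Sym}^w_O(P_\bullet),$$
where $P_\bullet$ is the reduced free $O$-module on a finite simplicial $n$-sphere. The map $[\lambda]$ is $\lambda^w$ on the $w$-th summand.

Each $\pi_iK_n$ is finitely generated, so only finitely many $w$ contribute to it. We may therefore replace this ring by the weakly equivalent ring $O\oplus I_\bullet$, where
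$$I_\bullet=\prod_{w\ge1}\operatorname{Sym}^w_O(P_\bullet).$$
Now $1+I_\bullet$ is a simplicial abelian group under multiplication.

The functor $\Omega^\infty$ is lax symmetric monoidal and commutes with realizations of connective spectra. Hence the multiplicative $E_\infty$-space of $K_n$ is the realization of the multiplicative monoid of $O\oplus I_\bullet$. It follows that $M$ is the spectrum associated with the simplicial abelian group $1+I_\bullet$. The map $[\lambda]$ is an endomorphism of this simplicial abelian group, which proves the claim.

*Step 2: the group of maps.* The module $M$ is $p$-local. Every $H\mathbb Z$-module splits as the sum of its shifted homotopy groups. So (4.2) and Cartan's theorem give
$$[K_n,K_n]=[\Sigma^nH\mathbb Z\wedge H\mathbb Z,M]_{H\mathbb Z}\cong\pi_nM\times\prod_\alpha[\Sigma^{n+d_\alpha}H\mathbb Z/p,M]_{H\mathbb Z},\qquad d_\alpha>0.$$
This decomposition is natural for $H\mathbb Z$-module endomorphisms of $M$. The first coordinate records the effect on $\pi_n$, so $g-g'$ lies in the second factor. That factor is killed by $p$, which proves part 1.

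*Step 3: $[\lambda]$ kills the second factor.* Fix $d>0$. The group $[\Sigma^{n+d}H\mathbb Z/p,M]_{H\mathbb Z}$ is the set of pointed homotopy classes of maps
$$S^{n+d}\cup_pe^{n+d+1}\longrightarrow\Omega^\infty M=|1+I_\bullet|.$$
Subtracting 1 is an isomorphism of pointed simplicial sets $1+I_\bullet\cong I_\bullet$, and it commutes with $[\lambda]$. As a pointed set with an action of $[\lambda]$, our group is therefore
$$\pi_{n+d+1}(I_\bullet/p)=\prod_{w\ge1}\pi_{n+d+1}\bigl(\operatorname{Sym}^w_O(P_\bullet)/p\bigr).$$
The term $w=1$ vanishes, because $P_\bullet/p$ has homotopy only in degree $n$. On a term with $w\ge2$, the map $[\lambda]$ is multiplication by $\lambda^w\in pO$, which is zero. Hence $[\lambda]_*(g-g')=0$. ∎

## 5. The local computation

Let $W=W(\kappa)\subset O$. Let $\mathbb S_W$ be the spherical Witt vectors, the finite étale extension of the $p$-complete sphere with $\pi_0=W$. Put $\mathbb S_W[z]=\mathbb S_W\otimes\Sigma^\infty_+\mathbb N$, and map it to $O$ by $z\mapsto\pi$. Define objects of $\mathcal C_O$ by
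$$T_n=B^n(O\otimes_{\mathbb S_W}O),\qquad Q_n=B^n(O\otimes_{\mathbb S_W[z]}O).$$

We use relative Bökstedt periodicity, due to Bhatt, Lurie and Scholze. In the form of [KN, Theorem 3.1 and Proposition 3.5], it says
$$\pi_*Q_1=\mathrm{THH}_*(O/\mathbb S_W[z])\cong O[u],\qquad |u|=2.\tag{5.1}$$
Thus, as a $Q_1$-module, $O$ is the cone of multiplication by $u$. Consequently:

**(∗)** The cofibre of a map $Q_1\to X$ in $\mathcal C_O$ is, as an $X$-module, the cone of multiplication by the image of $u$ on $X$.

Taking $X=O$ and applying Lemma 2.1 gives $Q_2\simeq\Lambda_3$.

There is a cofibre sequence $O[z]\to T_0\to Q_0$ in $\mathcal C_O$, where $O[z]=O\otimes_{\mathbb S_W}\mathbb S_W[z]$ is now augmented by $z\mapsto\pi$. We have $B\,O[z]\simeq\Lambda_1=K_1$. Rotating once and applying $B^{n-1}$ gives cofibre sequences
$$Q_{n-1}\xrightarrow{\ B^{n-1}\partial\ }K_n\xrightarrow{\ j\ }T_n\qquad(n\ge1),\tag{5.2}$$
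where $j$ is $B^n$ of the map $O[z]\to T_0$.

The map $W[z]\to O$ is surjective, so $\bar Q_0$ is 1-connective. By (F1) and (5.1), $\pi_1Q_0\cong O$. The cokernel of $\pi_1\partial$ is
$$\pi_1T_1\cong\Omega^1_{O/W}\cong O/\delta,$$
by (F1) and [Se, III §7]. So Lemma 2.1 gives a factorization
$$\partial\simeq[\delta]\circ q,\tag{5.3}$$
where $q\colon Q_0\to\Lambda_1$ is an isomorphism on $\pi_1$. If $e=1$ we take $\delta=1$.

**Proposition 5.1.** *As a graded ring, $\pi_*T_2\cong\Gamma_O(y)/(\delta y)$. As an $O$-module, $T_2\simeq E_2(\delta)$.*

*Proof.* By (5.3) and (F1), the map $Q_1\to K_2=O\langle y\rangle$ sends $u$ to a unit multiple of $\delta y$. This is a nonzerodivisor in $\Gamma_O(y)$. By (∗), $T_2$ is the cone of multiplication by it. In particular, the ring map $\pi_*K_2\to\pi_*T_2$ is surjective with kernel $(\delta y)$. ∎

**Theorem 5.2.** *There is an equivalence $T_3\simeq E_3(\delta)\otimes N_2$ in $\mathcal C_O$. If $e>1$, it can be chosen so that $j$ corresponds to the inclusion $\Lambda_3\otimes N_2\subset E_3(\delta)\otimes N_2$. Consequently, $T_n\simeq B^{n-2}E_2(\delta)$ for all $n\ge3$.*

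*Proof.* Write $K_3=\Lambda_3\otimes N_2$ as in (4.1). Let $i\colon\Lambda_3\to K_3$ and $\iota\colon N_2\to K_3$ be the inclusions, and let $\tau\colon K_3\to\Lambda_3$ be the projection.

The map $f=B^2q\colon Q_2\to K_3$ is an isomorphism on $\pi_3$. Choose the equivalence $Q_2\simeq\Lambda_3$ so that $f$ and $i$ agree on $\pi_3$. By (5.2) and (5.3),
$$T_3\simeq\operatorname{cofib}\bigl([\delta]\circ f\colon\Lambda_3\to K_3\bigr).$$

*The case $e=1$.* Consider $\theta=(f,\iota)\colon\Lambda_3\otimes N_2\to K_3$. The ring $\pi_*K_3$ is generated by $\pi_*N_2$ and $\pi_3\Lambda_3$, and $\theta$ is the identity on both. Hence $\theta$ is an equivalence. Since $\theta i=f$, we get
$$T_3\simeq\operatorname{cofib}(f)\simeq\operatorname{cofib}(i)=N_2.$$
This is the claim, because $E_3(1)$ is acyclic.

*The case $e>1$.* Here $v(\delta^2)\ge2(e-1)\ge e$, so $p\mid\delta^2$. The endomorphisms $f\tau$ and $i\tau$ of $K_3$ agree on $\pi_3$. Lemma 4.1(2) gives $[\delta]f\tau\simeq[\delta]i\tau$. Precomposing with $i$, we obtain
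$$[\delta]\circ f\simeq[\delta]\circ i=i\circ[\delta].$$
The cofibre of $i\circ[\delta]$ is $C_3(\delta)\otimes N_2=E_3(\delta)\otimes N_2$, and the map from $K_3$ to it is the stated inclusion.

Finally, $E_3(\delta)\otimes N_2\simeq BE_2(\delta)$ by Proposition 3.2(1). Apply $B^{n-3}$. ∎

## 6. Proofs of Theorems A and B

**Lemma 6.1.** *For $n\ge1$, the natural map $O\otimes_A\mathrm{THH}^{[n]}(A)\to T_n$ is an equivalence.*

*Proof.* The map is $B^n$ of $O\otimes_{\mathbb S}A\to O\otimes_{\mathbb S_W}O$. These two algebras have finitely generated homotopy groups over $O$, and so do their iterated bar constructions. By Nakayama's lemma we may base change to $\kappa$. We then get $B^n$ of the composite
$$\kappa\otimes_{\mathbb S}A\longrightarrow\kappa\otimes_{\mathbb S}O\longrightarrow\kappa\otimes_{\mathbb S_W}O .$$

The map from $A$ to the product of its completions at the primes above $p$ is a mod $p$ equivalence. So the first arrow is the projection onto a direct factor. The second arrow is a base change of $\kappa\otimes_{\mathbb S}\mathbb S_W=\kappa\otimes_{\mathbb F_p}\kappa\to\kappa$, which is also such a projection. Now apply (F2). ∎

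**Proof of Theorem A.** Suppose that $X\in\mathcal C_A$ and that all the groups $\pi_i\bar X$ are finite. Then
$$\bar X\longrightarrow\prod_{\mathfrak p}\widehat A_{\mathfrak p}\otimes_A\bar X$$
is an equivalence of nonunital $E_\infty$-$A$-algebras, as one sees on homotopy groups. An augmented algebra is determined by its augmentation ideal [HA, Proposition 5.4.4.10]. So two such objects are equivalent as soon as they are equivalent over every completion. The same argument applies to augmented graded rings.

This finiteness holds for $\mathrm{THH}^{[n]}(A)$ when $n\ge1$. Indeed, its homotopy groups are finitely generated, and its augmentation ideal is rationally trivial by (F2), since a number field is étale over $\mathbb Q$. It holds for $B^{n-2}\mathcal E$ as well, because $\mathcal E$ is of finite type and rationally acyclic.

We have $O\otimes_A\mathcal E\cong E_2(\delta)$. Parts 1 and 2 now follow from Lemma 6.1, Proposition 5.1 and Theorem 5.2. The formula for the groups in part 1 comes from $y\gamma_{j-1}(y)=j\gamma_j(y)$.

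For part 3, (4.1) gives $H_*(K(\mathbb Z,3);\mathbb Z_p)=\pi_*\Lambda_3\otimes H_*N_2$. Its quotient by the fundamental class is $H_*N_2\cong\pi_*T_3$. Both rings in part 3 are finite in each positive degree, so these isomorphisms assemble as above. ∎

**Proof of Theorem B.** We have $U_3=V_3=\{2p^k+1:k\ge1\}$. So the case $n=3$ is Theorem 5.2 together with Lemma 6.1. We continue by induction on $n$.

If $e=1$, apply (3.3).

Let $e>1$. By definition,
$$V_{n+1}=\mathsf DV_n\cup\{n^+p^k+1:k\ge1\}.$$
If $p$ is odd, then $p\mid\delta^2\mid\delta^{p-1}$. If $p=2$ and $e$ is even, then $v(\delta)\ge e$, so again $p\mid\delta^{p-1}$. In both cases the inductive step is Proposition 3.2(1) together with (3.3).

Finally, let $p=2$ and let $e>1$ be odd. We still have $2\mid\delta^2$. For $n$ odd, Proposition 3.2(2) gives $BE_n(\delta)\simeq G_{n+1}(\delta)\otimes N_{2n+2}$. Since $N_{n+1}=E_{2n+3}(2)\otimes N_{2n+2}$, this and (3.3) yield model 3 for $n+1$. For $n$ even, models 2 and 3 have the same bar construction by Proposition 3.2(3). By Proposition 3.2(1), that bar construction is model 2 for $n+1$. ∎

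## 7. The homotopy groups

Let $X$ be a nonnegatively graded complex of free $O$-modules, with $H_0X=O$ and $H_iX$ of finite length for $i>0$. For $r\ge1$, let $a_{r,i}$ be the number of cyclic summands of $H_iX$ of length at least $r$. Put
$$P_r(X)=1+(1+t)\sum_{i>0}a_{r,i}t^i .$$
These series determine all the modules $H_iX$. Set
$$\Phi_m=\frac{1+t^m}{1-t^{m+1}}\quad(m\text{ odd}),\qquad\Phi_m=\frac{1+t^{m+1}}{1-t^m}\quad(m\text{ even}).$$

**Proposition 7.1.** *We have $P_r(X\otimes X')=P_r(X)P_r(X')$. For $\lambda\ne0$,*
$$P_r(E_m(\lambda))=\begin{cases}\Phi_m,&r\le v(\lambda),\\ 1,&r>v(\lambda),\ m\text{ odd},\\ \Phi_{mp^\ell}\ \text{ with }\ell=\lceil(r-v(\lambda))/e\rceil,&r>v(\lambda),\ m\text{ even}.\end{cases}$$
*If $p=2$ and $e>1$ is odd, then*
$$P_r(G_m(\delta))=\begin{cases}\Phi_m\Phi_{2m+1},&r\le e-1,\\ P_r(E_{2m}(\delta^2)),&r\ge e.\end{cases}$$

Thus $P_r$ of $O\otimes_A\mathrm{THH}^{[n]}(A)$ is the product of these series over the factors in Theorem B.

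*Proof.* Multiplicativity is the Künneth formula: both the tensor product and $\operatorname{Tor}_1$ of $O/\pi^\alpha$ and $O/\pi^\beta$ are $O/\pi^{\min(\alpha,\beta)}$.

For $m$ odd, the positive-degree homology of $E_m(\lambda)$ is $O/\lambda$ in each degree $j(m+1)-1$ with $j\ge1$. For $m$ even, it is $O/j\lambda$ in degree $jm$, because $d(b\gamma_{j-1}(a))=j\lambda\gamma_j(a)$. This gives the first formula.

For $G=G_m(\delta)$ we have $v(\delta)=e-1$, so $2/\delta$ is a uniformizer. Hence $d=\delta d'$, where
$$d'b=a,\qquad d'c=\delta\gamma_2(a),\qquad d'\psi=(2/\delta)c-ab.$$
The elements $\gamma_2(a)$ and $c$ define a map $E_{2m}(\delta)\to(G,d')$. Modulo $\pi$, the target is the tensor product of the source with the acyclic complex
$$\kappa[a]/(a^2)\,\langle b,\psi\mid d'b=a,\ d'\psi=ab\rangle.$$
So the map is a quasi-isomorphism.

Now split $(G,d')$ as $O$ plus a sum of complexes $O\xrightarrow{\pi^\alpha}O$ with $\alpha\ge0$. Passing from $d'$ to $d$ adds $e-1$ to every $\alpha$. For $r\le e-1$, the series $P_r(G)$ is therefore the Poincaré series of the underlying graded module, which is $\Phi_m\Phi_{2m+1}$. For $r\ge e$, it equals $P_{r-e+1}(E_{2m}(\delta))=P_r(E_{2m}(\delta^2))$. ∎

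**Example.** For $n=3,4,5$, the groups $\mathrm{THH}^{[n]}_i(\mathbb Z)$ vanish for $0<i<5$ and are cyclic for $5\le i\le16$. Their orders are:

| $i$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $n=3$ | 2 | 1 | 3 | 1 | 2 | 1 | 10 | 1 | 1 | 2 | 42 | 1 |
| $n=4$ | 1 | 2 | 1 | 3 | 1 | 2 | 1 | 20 | 2 | 1 | 1 | 42 |
| $n=5$ | 1 | 1 | 2 | 1 | 3 | 1 | 2 | 1 | 10 | 2 | 2 | 1 |

## 8. Proof of Theorem C

Let $R=O/\pi^k$ with $k\ge2$, and put $\mu=k\pi^{k-1}$.

The map $R\otimes_{\mathbb S}\mathbb S_W=R\otimes_{\mathbb Z_p}W\to R$ is the projection onto a direct factor. Hence so is its base change $R\otimes_{\mathbb S}R\to R\otimes_{\mathbb S_W}R$. By (F2), $\mathrm{THH}^{[n]}(R)\simeq B^n(R\otimes_{\mathbb S_W}R)$ for $n\ge1$.

We have $R\simeq O\otimes_{\mathbb S_W[t]}\mathbb S_W$, where $t$ maps to $\pi^k$ in $O$ and to $0$ in $\mathbb S_W$. So $R\otimes_{\mathbb S_W}R$ is the base change to $R$ of the cofibre of
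$$O[t]\xrightarrow{\ t\mapsto z^k\ }O[z]\longrightarrow T_0 .$$
Here $O[t]$ is augmented by $t\mapsto\pi^k$. On the modules $J/J^2$ of (F1), the first map is multiplication by $\mu$. By Lemma 2.1 its bar construction is $[\mu]$. Therefore
$$\mathrm{THH}^{[n]}(R)\simeq R\otimes_O\operatorname{cofib}\bigl(K_n\xrightarrow{[\mu]}K_n\xrightarrow{j}T_n\bigr).\tag{8.1}$$
For $n\ge3$ it suffices to treat $n=3$ and then apply $B^{n-3}$.

*The case $e=1$.* Here $T_3\simeq N_2$, and the inclusion $\iota\colon N_2\to K_3$ has a retraction. The endomorphism $\iota j$ of $K_3$ vanishes on $\pi_3$, because $\pi_3N_2=0$. By Lemma 4.1(1), $\iota j[p]$ is the trivial map, and hence so is $j[p]$. Since $p\mid\mu$, the map $j[\mu]=j[p][\mu/p]$ is trivial. Its cofibre is $T_3\otimes K_4\simeq BE_2(1)\otimes K_4$. This is the claim, since $\delta_k$ is a unit.

*The case $e>1$.* By Theorem 5.2, $j[\mu]$ is the tensor product of two maps of cdgas:

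* the map $\Lambda_3\to E_3(\delta)$ sending the generator to $\mu a$;
* the map $[\mu]\colon N_2\to N_2$.

The cofibre of the first is $O\langle a,b,c\mid db=\delta a,\ dc=\mu a\rangle$. A change of basis in $Ob\oplus Oc$ identifies it with $E_3(\delta_k)\otimes B\Lambda_3$.

The second map becomes trivial over $R$. Indeed, the augmentation ideal of $N_2$ has weights at least 2, and $\mu^2=0$ in $R$. Its cofibre over $R$ is thus $R\otimes N_2\otimes BN_2$.

Combining these,
$$\mathrm{THH}^{[3]}(R)\simeq R\otimes\bigl(E_3(\delta_k)\otimes N_2\bigr)\otimes\bigl(B\Lambda_3\otimes BN_2\bigr)\simeq R\otimes BE_2(\delta_k)\otimes K_4 .$$

*The case $n=2$, $O=\mathbb Z_p$.* Commuting colimits in (5.2) and (8.1) shows that the cofibre of $j[\mu]$ is the cofibre of $Q_1\to K_2\to C_2(\mu)$. Since $p\mid\mu$, the proof of Proposition 3.2(1) gives
$$C_2(\mu)=O\langle y,s_0\mid ds_0=\mu y\rangle\otimes N_2.$$
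By (∗), the underlying module of our cofibre is
$$O\langle y,s_0,b\mid ds_0=\mu y,\ db=y\rangle\otimes N_2 .$$
Replacing $s_0$ by $s_0-\mu b$ identifies this with $E_2(1)\otimes\Lambda_3\otimes N_2$. By Proposition 5.1 this is $T_2\otimes K_3$ as a module. ∎

## 9. Proof of Corollary D

The functor $\cot$ preserves suspensions, so $\cot\mathrm{THH}^{[n]}(R)\simeq L_{R/\mathbb S}[n]$. By (2.1),
$$\mathrm{TAQ}_i(R)\cong\mathrm{THH}^{[n]}_{n+i}(R)\qquad\text{for }n>i.$$
This proves finiteness. With Theorem C, it also gives the formula for $\mathbb Z/p^k$.

Take $n$ large and odd. In positive degrees below $2n$, the cdgas of Theorem B are spanned by their variables. So for $i>0$, the $\mathfrak p$-primary part of $\mathrm{TAQ}_i(A)$ is a sum of copies of $O/p$. There is one copy for each occurrence of $n+i$ in $U_n$ if $e=1$, or in $V_n$ if $e>1$. We count these as in Cartan's description of admissible words.

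An element of $\mathsf D^{n-2}\{2h_0\}$ is the endpoint of a path of $n-2$ steps starting at $2h_0$. Each step is either $m\mapsto m+1$ or a *jump*
$$2h-\epsilon\longmapsto2hp^k+1,\qquad\epsilon\in\{0,1\},\ k\ge1.$$
Record such a jump by the block $(h,\epsilon;\,hp,0;\dots;hp^{k-1},0)$. The degree of this block is one less than the length of the jump. Concatenate the blocks of all the jumps of the path. The constraints are as follows.

* The first block satisfies $h_1\ge h_0+\epsilon_1$.
* Within a block, $(h_{j+1},\epsilon_{j+1})=(ph_j,0)$.
* At the start of a new block, $h_{j+1}\ge ph_j+1$ and $\epsilon_{j+1}$ is arbitrary.

So the sequence determines the blocks, and hence the path. For $n$ large compared with the degree, the sequences that occur are exactly the possibly empty ones with $h_1\ge h_0+\epsilon_1$ and $h_{j+1}\ge ph_j+\epsilon_{j+1}$. The endpoint of the path is $n+2h_0-2$ plus the degree of the sequence.

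For $V_n$, take $h_0=1$ and omit the empty sequence. For $U_n$, take $h_0=p$ and prefix each sequence with $(1,0)$, which has degree $2p-2$. This gives the stated counts. ∎

For example, the nonzero groups $\mathrm{TAQ}_i(\mathbb Z)$ with $i\le9$ are $\mathbb Z/2$, $\mathbb Z/3$, $\mathbb Z/2$, $\mathbb Z/10$ and $\mathbb Z/2$, in degrees $2,4,6,8$ and $9$.
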